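\documentclass[12pt]{amsart}
\usepackage{a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\diver}{\operatorname{div}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mean-field limit and cross diffusion: a short proof]{A short proof of the
mean-field limit for a population cross-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Daus, and J\"ungel derived a cross-diffusion system for segregating
populations from a stochastic many-particle system, with a trajectorial error
of the order of the interaction radius. A short, self-contained proof of their
theorem is given. The local and the nonlocal diffusion systems are solved by
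the same global-in-time contraction, and the inequality that proves the
contraction property also gives uniqueness and the convergence rate. No
continuation or compactness argument is needed. The stochastic error is reduced
to one variance computation. The estimate holds with the maximum over all
particles inside the expectation, and the initial data may have one derivative
less than before.
\end{abstract}

\maketitle


\section{Introduction}\label{sec.intro}

In a cross-diffusion system, the flux of each species depends on the density
gradients of the other species \cite{Jue16}. A basic example, which describes
$n$ populations that tend to segregate \cite{GaSe14}, is
\begin{equation}\label{1.cds}
  \pa_t u_i - \sigma_i\Delta u_i = \diver\bigg(\sum_{j=1}^n a_{ij}u_i\na u_j\bigg)
  \quad\mbox{in }\R^d,\ t>0, \qquad u_i(0)=u_i^0,
\end{equation}
for $i=1,\ldots,n$, with $\sigma_i>0$ and $a_{ij}\in\R$. Chen, Daus, and J\"ungel
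\cite[Theorem 3]{CDJ19} obtained \eqref{1.cds}, for small initial data, as the limit
of a stochastic many-particle system. The aim of this paper is to give a simpler
proof of their error estimate, including the existence theory on which it rests.

\subsection{Setting of the problem}

Let $V_{ij}\in C^2(\R^d)$ vanish outside the unit ball and satisfy
$\int_{\R^d}V_{ij}dx=a_{ij}$. The potentials are radial in \cite{CDJ19}, but this
will not be needed. For $\eta>0$, set $V_{ij}^\eta(x)=\eta^{-d}V_{ij}(x/\eta)$.
Each species consists of $N$ particles, whose positions solve
\begin{equation}\label{1.X}
  dX_{\eta,i}^{k,N} = -\sum_{j=1}^n\frac1N\sum_{\ell=1}^N
  \na V_{ij}^\eta\big(X_{\eta,i}^{k,N}-X_{\eta,j}^{\ell,N}\big)dt
  + \sqrt{2\sigma_i}\,dW_i^k, \qquad X_{\eta,i}^{k,N}(0)=\xi_i^k,
\end{equation}
for $i=1,\ldots,n$ and $k=1,\ldots,N$. The $W_i^k$ are independent $d$-dimensional
Brownian motions, independent of the initial positions. For each $i$, the variables
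$\xi_i^1,\ldots,\xi_i^N$ are independent and have the probability density $u_i^0$.

We treat the limiting system and its nonlocal approximations as one family.
For $\eta\ge 0$ and $w=(w_1,\ldots,w_n)$, define
\begin{equation}\label{1.K}
  (K_\eta w)_i(x) = \sum_{j=1}^n\int_{\R^d}V_{ij}(y)\na w_j(x-\eta y)dy.
\end{equation}
Thus $(K_\eta w)_i=\sum_j\na V_{ij}^\eta*w_j$ for $\eta>0$, while
$(K_0w)_i=\sum_j a_{ij}\na w_j$. With
$\Sigma=\operatorname{diag}(\sigma_1,\ldots,\sigma_n)$, and with products and
divergences taken species by species, we consider the diffusion system
\begin{equation}\label{1.ueta}
  \pa_t u_\eta - \Sigma\Delta u_\eta = \diver(u_\eta K_\eta u_\eta),
  \qquad u_\eta(0)=u^0,
\end{equation}
and the noninteracting particles
\begin{equation}\label{1.barX}
  d\bar X_{\eta,i}^k = -(K_\eta u_\eta)_i(\bar X_{\eta,i}^k,t)dt
  + \sqrt{2\sigma_i}\,dW_i^k, \qquad \bar X_{\eta,i}^k(0)=\xi_i^k.
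\end{equation}
For $\eta=0$, problem \eqref{1.ueta} is \eqref{1.cds}, and \eqref{1.barX} is the
limiting stochastic system of \cite{CDJ19}. In this case we denote the solutions by
$u$ and $\widehat X_i^k$.

\subsection{State of the art}

Interactions whose range shrinks as $N\to\infty$ were studied by Oelschl\"ager
\cite{Oel85}. Jourdain and M\'el\'eard \cite{JoMe98} obtained trajectorial estimates
under a logarithmic scaling by passing through a nonlocal equation and using
the coupling of particles with independent copies described in \cite{Szn91}.
This two-step scheme was applied to a diffusion-aggregation equation in
\cite{CGK18}, to system \eqref{1.cds} in \cite{CDJ19}, and to other cross-diffusion
systems in \cite{CaGu26,CDHJ21}. Recently, Li, Yin, and Zhang \cite{LYZ26} proved
strong propagation of chaos for \eqref{1.cds}, taking the estimates of \cite{CDJ19}
as hypotheses. For porous-medium equations, Kim and Park \cite{KiPa26} reach the full
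moderate regime; they use the gradient-flow structure and estimate a modulated free
energy rather than trajectories. We know of no proof of the trajectorial estimate
for \eqref{1.cds} other than that of \cite{CDJ19}.

Most of that proof is devoted to the diffusion systems. The nonlocal system is solved
on a short time interval that depends on $\eta$. The solution is continued by a priori
estimates and a nonlinear Gronwall lemma, and $u$ is found by the Aubin--Lions lemma.
Two uniqueness proofs and an $L^2$ error estimate are carried out separately.
We keep the two-step coupling but replace all of these arguments by one contraction.

Our tools are classical. Contracting in a low norm on a ball of a high norm is
Kato's method for quasilinear equations \cite{Kat75,Maj84}. Identifying the law of
a diffusion through uniqueness for its linear forward equation is standard
\cite{CDHJ21,JoMe98}. Laws of large numbers that hold uniformly for the force field were
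used by Holding \cite{Hol16}; we need only an elementary version.

We fix some notation. For $r\in\R$, the norm of $H^r=H^r(\R^d)$ is given by
$\|f\|_{H^r}^2=\int_{\R^d}(1+|\zeta|^2)^r|\hat f(\zeta)|^2d\zeta$, where the Fourier
transform is unitary and the squares are summed over all components. For $q>d/2$,
we denote by $c_q$ the best constant in
$\|fg\|_{H^q}\le c_q\|f\|_{H^q}\|g\|_{H^q}$. Finally,
$$
  \sigma=\min_i\sigma_i, \qquad A=\sum_{i,j=1}^n\|V_{ij}\|_{L^1}, \qquad
  \Lambda=\max_{i,j}\|D^2V_{ij}\|_{L^\infty}.
$$

\subsection{Main results}

Throughout the paper, we assume that
\begin{equation}\label{1.small}
  s>\frac d2+1, \qquad R:=\|u^0\|_{H^s}<\infty, \qquad \gamma:=\sigma-c_sAR>0.
\end{equation}
The hypotheses in \cite{CDJ19} are $s>d/2+2$ and $R\le\sigma/(C^*A)$, where
$C^*=C^*(s,d)$ is an unspecified constant that comes from a product estimate
in $H^s$. They imply \eqref{1.small} for every choice of $C^*>c_s$.
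Constants $C$ depend only on $n$, $d$, $s$, $\sigma$, $\gamma$, $R$, and $\Lambda$
(which controls $A$), and constants $C(t)$ depend on $t$ in addition.
They never depend on $\eta$ or $N$.

\begin{proposition}[Existence and error estimate for the diffusion systems]
\label{prop.ex}
For every $\eta\ge 0$, problem \eqref{1.ueta} has exactly one solution in
$L^\infty(0,\infty;H^s)$. It is continuous with values in $H^s$, and for all $t>0$,
\begin{align}
  \|u_\eta(t)\|_{H^s}^2 + \gamma\int_0^t\|\na u_\eta\|_{H^s}^2d\tau &\le R^2,
  \label{1.est} \\
  \|u_\eta(t)-u(t)\|_{H^{s-1}}^2
  + \int_0^t\|K_\eta u_\eta-K_0u\|_{H^{s-1}}^2d\tau &\le C(t)\eta^2. \label{1.error}
\end{align}
\end{proposition}

\begin{theorem}[Error estimate for the stochastic system]\label{thm.main}
For all $\eta>0$, $N\in\N$, and $t>0$,
\begin{equation}\label{1.main}
  \E\bigg(\sum_{i=1}^n\sup_{0<\tau<t}\max_{k=1,\ldots,N}
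  \big|X_{\eta,i}^{k,N}(\tau)-\widehat X_i^k(\tau)\big|\bigg)
  \le C(t)\eta + 3n^2\eta\,\frac{\exp(3n\Lambda t\eta^{-d-2})}{N^{1/(d+2)}}.
\end{equation}
In particular, if $\eps\log N\ge\eta^{-2d-4}$ for some $0<\eps\le 1$, then the
left-hand side is at most $C(t)\eta$ for every $t>0$.
\end{theorem}

The last statement contains the main theorem of \cite{CDJ19}, in the form stated in
the arXiv version, where the maximum over $k$ is inside the expectation. The position
of the maximum matters. The estimates for the terms $J_3$, $K_1$, and $K_2$ in
Section 5 of that version treat it as if it stood outside, and the result is
quoted in this weaker form in \cite{LYZ26}. We bound the errors in the drift
uniformly in space, so that the maximum causes no difficulty.

The main idea concerns the linearization of the flux $u_\eta K_\eta u_\eta$.
In \cite{CDJ19}, the drift $K_\eta u_\eta$ is frozen, and the fixed-point argument
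pays for it with a factor $\|\na V_{ij}^\eta\|_{L^1}\sim\eta^{-1}$. We freeze the
other factor. Then \eqref{1.small} makes the linear system coercive, uniformly
in $\eta\ge 0$ and for all times. Its energy inequality is used three times:
in $H^s$ to find an invariant ball, in $H^{s-1}$ to obtain contraction, uniqueness,
and rate at once, and in $H^{-s}$ to identify the law of $\bar X_{\eta,i}^k$.

We prove Proposition \ref{prop.ex} in Section \ref{sec.ex}, solve the stochastic
systems in Section \ref{sec.stoch}, and prove Theorem \ref{thm.main} in Section
\ref{sec.proof}. Two textbook results are stated in the appendix.


\section{Existence for the diffusion systems \eqref{1.ueta}}\label{sec.ex}

Translations are isometries of $H^r$, and
$\|f(\cdot-h)-f\|_{H^{r-1}}\le|h|\,\|f\|_{H^r}$ by Plancherel's theorem. Since
$|y|\le 1$ in \eqref{1.K}, we have for all $r\in\R$ and $\eta,\theta\ge 0$,
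\begin{equation}\label{2.K}
  \|K_\eta w\|_{H^r}\le A\|\na w\|_{H^r}, \qquad
  \|(K_\eta-K_\theta)w\|_{H^{r-1}}\le A|\eta-\theta|\,\|\na w\|_{H^r}.
\end{equation}
Let $M$ be the closed ball of radius $R$ about zero in $L^\infty(0,\infty;H^s)$.

\begin{lemma}[Linear energy inequality]\label{lem.lin}
Let $\eta\ge 0$, $v\in M$, $|r|\le s$, $T>0$, $w^0\in H^r$, and
$F\in L^2(0,T;H^r)$. Then
\begin{equation}\label{2.lin}
  \pa_t w-\Sigma\Delta w=\diver(vK_\eta w+F), \qquad w(0)=w^0,
\end{equation}
has exactly one solution in $L^2(0,T;H^{r+1})$. It lies in $C^0([0,T];H^r)$, and
for $t\le T$,
$$
  \|w(t)\|_{H^r}^2+\gamma\int_0^t\|\na w\|_{H^r}^2d\tau
  \le \|w^0\|_{H^r}^2+\frac1\gamma\int_0^t\|F\|_{H^r}^2d\tau.
$$
\end{lemma}

\begin{proof}
In the triple $H^{r+1}\subset H^r\subset H^{r-1}$, the equation reads
$$
  \langle\pa_tw,\phi\rangle+b(t;w,\phi)=-(F,\na\phi)_{H^r}, \qquad
  b(t;w,\phi):=\big(\Sigma\na w+v(t)K_\eta w,\na\phi\big)_{H^r}.
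$$
By the product estimate (Lemma \ref{lem.prod}) and \eqref{2.K}, we have
$\|vK_\eta w\|_{H^r}\le c_sAR\|\na w\|_{H^r}$. Hence $b$ is bounded on $H^{r+1}$, and
$$
  b(t;w,w)\ge\gamma\|\na w\|_{H^r}^2=\gamma\|w\|_{H^{r+1}}^2-\gamma\|w\|_{H^r}^2.
$$
Any solution in $L^2(0,T;H^{r+1})$ satisfies $\pa_tw\in L^2(0,T;H^{r-1})$ by the
equation. Lions' theorem (Lemma \ref{lem.lions}) therefore gives existence,
uniqueness, continuity, and
\[
  \frac{d}{dt}\|w\|_{H^r}^2+2\gamma\|\na w\|_{H^r}^2
  \le 2\|F\|_{H^r}\|\na w\|_{H^r}
  \le \gamma\|\na w\|_{H^r}^2+\frac1\gamma\|F\|_{H^r}^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.ex}]
For $v\in M$, let $S_\eta v$ be the solution to \eqref{2.lin} on $(0,\infty)$ with
$F=0$ and $w^0=u^0$. By Lemma \ref{lem.lin} with $r=s$, it is continuous in $H^s$ and
satisfies the bound \eqref{1.est}. In particular, $S_\eta$ maps $M$ into itself.

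Let $w=S_\eta v$ and $\tilde w=S_\theta\tilde v$, where $v,\tilde v\in M$ and
$\eta,\theta\ge 0$. Then $w-\tilde w$ solves \eqref{2.lin} with zero initial datum and
$$
  F=(v-\tilde v)K_\eta\tilde w+\tilde v(K_\eta-K_\theta)\tilde w.
$$
Since $s-1>d/2$, Lemma \ref{lem.prod} and \eqref{2.K} give
$$
  \|F\|_{H^{s-1}}\le c_{s-1}AR\|v-\tilde v\|_{H^{s-1}}
  +c_sAR|\eta-\theta|\,\|\na\tilde w\|_{H^s}.
$$
We apply Lemma \ref{lem.lin} with $r=s-1$ and use \eqref{1.est} for $\tilde w$:
\begin{equation}\label{2.diff}
  \|(w-\tilde w)(t)\|_{H^{s-1}}^2+\gamma\int_0^t\|\na(w-\tilde w)\|_{H^{s-1}}^2d\tau
  \le C\int_0^t\|v-\tilde v\|_{H^{s-1}}^2d\tau+C|\eta-\theta|^2.
\end{equation}
All remaining claims follow from this inequality.

{\em Existence.} With $C$ from \eqref{2.diff}, equip $M$ with the metric
$\operatorname{ess\,sup}_{t>0}e^{-Ct}\|(v-\tilde v)(t)\|_{H^{s-1}}$. It is complete
by Fatou's lemma. For $\theta=\eta$, inequality \eqref{2.diff} shows that $S_\eta$
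is a contraction with constant $1/\sqrt2$. Its fixed point $u_\eta$ solves
\eqref{1.ueta} and satisfies \eqref{1.est}.

{\em Uniqueness.} Let $\tilde u\in L^\infty(0,\infty;H^s)$ be another solution.
Lemma \ref{lem.lin} requires only $v$ to be small. So \eqref{2.diff} also holds for
$\theta=\eta$, $v=w=u_\eta$, and $\tilde v=\tilde w=\tilde u$, with a constant that
depends on $\tilde u$. Gronwall's lemma gives $\tilde u=u_\eta$.

{\em Error estimate.} Take $\theta=0$, $v=w=u_\eta$, and $\tilde v=\tilde w=u$.
By Gronwall's lemma, the left-hand side of \eqref{2.diff} is at most $C(t)\eta^2$.
Since $K_\eta u_\eta-K_0u=K_\eta(u_\eta-u)+(K_\eta-K_0)u$, estimate \eqref{1.error}
follows from \eqref{2.K} and \eqref{1.est}.
\end{proof}


\section{Existence of solutions to the stochastic systems}\label{sec.stoch}

The drift in \eqref{1.X} is bounded and Lipschitz continuous. The drift in
\eqref{1.barX} is bounded and continuous, since $H^{s-1}\hookrightarrow L^\infty$.
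As $H^s\hookrightarrow W^{1,\infty}$, it is Lipschitz continuous in $x$ with constant
\begin{equation}\label{3.lip}
  \lambda_\eta(t)=C\|\na u_\eta(t)\|_{H^s}, \qquad\mbox{and}\qquad
  \int_0^\infty\lambda_\eta^2dt\le C\quad\mbox{by \eqref{1.est}}.
\end{equation}
The noise is additive, so Picard iteration along each Brownian path provides unique
strong solutions to both systems. Moreover, $\bar X_{\eta,i}^k$ is a measurable function
of $(\xi_i^k,W_i^k)$. Hence $\bar X_{\eta,i}^1,\ldots,\bar X_{\eta,i}^N$ are
independent.

\begin{lemma}[Identification of the law]\label{lem.law}
For all $\eta\ge 0$ and $t\ge 0$, the random variable $\bar X_{\eta,i}^k(t)$ has the
density $u_{\eta,i}(t)$.
\end{lemma}

\begin{proof}
Let $\rho_i(t)$ be the law of $\bar X_{\eta,i}^k(t)$. By It\^o's formula,
$\pa_t\rho-\Sigma\Delta\rho=\diver(\rho K_\eta u_\eta)$ and $\rho(0)=u^0$ in the sense
of distributions. Probability measures form a bounded subset of $H^{1-s}$, because
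$s-1>d/2$. Thus $w=\rho-u_\eta$ lies in $L^\infty(0,\infty;H^{1-s})$, and it solves
\eqref{2.lin} with $v=0$, $w^0=0$, and $F=wK_\eta u_\eta$. Lemmas \ref{lem.lin} and
\ref{lem.prod} with $r=-s$ give
$$
  \|w(t)\|_{H^{-s}}^2\le C\int_0^t\|\na u_\eta\|_{H^s}^2\|w\|_{H^{-s}}^2d\tau.
$$
By \eqref{1.est} and Gronwall's lemma, $w=0$.
\end{proof}


\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\begin{lemma}[Uniform law of large numbers]\label{lem.lln}
Let $G:\R^d\to\R^d$ be Lipschitz continuous with constant $L$ and vanish outside
the ball $B_\eta(0)$. Let $Z^1,\ldots,Z^N$ be independent with law $\rho$. Then
$g=N^{-1}\sum_{\ell=1}^NG(\cdot-Z^\ell)-G*\rho$ satisfies
$$
  \E\|g\|_{L^\infty}\le 3L\eta N^{-1/(d+2)}.
$$
\end{lemma}

\begin{proof}
By independence, $\E|g(x)|^2\le N^{-1}(|G|^2*\rho)(x)$. Integrating in $x$ and using
$|G|\le L\eta$, we find that $\E\|g\|_{L^2}^2\le L^2\eta^2|B_\eta|/N$. The function
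$g$ has Lipschitz constant at most $2L$. Comparing $g(x)$ with its mean over $B_h(x)$
therefore gives $\|g\|_{L^\infty}\le 2Lh+|B_h|^{-1/2}\|g\|_{L^2}$ for every $h>0$. Hence
$$
  \E\|g\|_{L^\infty}\le 2Lh+L\eta(\eta/h)^{d/2}N^{-1/2},
$$
and we choose $h=\eta N^{-1/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The three particle systems have the same initial positions and the same noise, and both
cancel in the differences.

{\em Step 1: Comparison of $X$ and $\bar X$.} The functions $\na V_{ij}^\eta$ have
Lipschitz constant at most $L=\Lambda\eta^{-d-2}$. Set
$$
  D(t)=\max_{i,k}\big|X_{\eta,i}^{k,N}(t)-\bar X_{\eta,i}^k(t)\big|, \qquad
  g_{ij}(t)=\frac1N\sum_{\ell=1}^N\na V_{ij}^\eta\big(\cdot-\bar X_{\eta,j}^\ell(t)\big)
  -\na V_{ij}^\eta*u_{\eta,j}(t).
$$
Replacing every $X$ by $\bar X$ changes the drift in \eqref{1.X} by at most $2nLD(t)$.
The resulting expression differs from the drift in \eqref{1.barX} by
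$-\sum_jg_{ij}(\bar X_{\eta,i}^k,t)$. Therefore,
$$
  D(t)\le 2nL\int_0^tD\,d\tau+\sum_{i,j=1}^n\int_0^t\|g_{ij}\|_{L^\infty}d\tau.
$$
We apply Gronwall's lemma along each path and then take expectations. By Lemmas
\ref{lem.law} and \ref{lem.lln} and the inequality $nLt\le e^{nLt}$,
\begin{equation}\label{4.step1}
  \E\sup_{0<\tau<t}D(\tau)\le e^{2nLt}\cdot 3n^2tL\eta N^{-1/(d+2)}
  \le 3n\eta\, e^{3nLt}N^{-1/(d+2)}.
\end{equation}

{\em Step 2: Comparison of $\bar X$ and $\widehat X$.} For all $i$ and $k$, we have
$$
  \big|\bar X_{\eta,i}^k(t)-\widehat X_i^k(t)\big|
  \le \int_0^t\|K_\eta u_\eta-K_0u\|_{L^\infty}d\tau
  +\int_0^t\lambda_0\big|\bar X_{\eta,i}^k-\widehat X_i^k\big|d\tau.
$$
The first integral is at most $C(t)\eta$, by \eqref{1.error} and the embedding
$H^{s-1}\hookrightarrow L^\infty$. Gronwall's lemma and \eqref{3.lip} give the
deterministic bound
\begin{equation}\label{4.step2}
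  \sup_{0<\tau<t}\max_{i,k}\big|\bar X_{\eta,i}^k(\tau)-\widehat X_i^k(\tau)\big|
  \le C(t)\eta.
\end{equation}

Adding \eqref{4.step1} and \eqref{4.step2} and summing over the $n$ species proves
\eqref{1.main}. Finally, let $y=\eta^{-d-2}$. If $\eps\log N\ge y^2$ with
$0<\eps\le 1$, then the quotient in \eqref{1.main} is at most
\[
  \exp\bigg(3n\Lambda ty-\frac{y^2}{d+2}\bigg)
  \le\exp\bigg(\frac94(d+2)n^2\Lambda^2t^2\bigg). \qedhere
\]
\end{proof}

\begin{remark}[Second-order rate]\rm
Under the hypotheses of \cite{CDJ19}, the $V_{ij}$ are even and $s>d/2+2$. Then the
last statement of Theorem \ref{thm.main} holds with $C(t)\eta^2$. Indeed, the
inequality $|1-\cos z|\le z^2$ gives
$\|(K_\eta-K_0)w\|_{H^{s-2}}\le A\eta^2\|\na w\|_{H^s}$. Since $s-2>d/2$, we may derive
\eqref{2.diff} for $\theta=0$ with $r=s-2$, which replaces $\eta$ by $\eta^2$ in
\eqref{4.step2}. In the last display, the additional factor $\eta^{-1}\le e^y$ only
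changes $3n\Lambda t$ to $3n\Lambda t+1$.
\end{remark}


\begin{appendix}
\section{Some auxiliary results}

\begin{lemma}[Product estimate]\label{lem.prod}
Let $q>d/2$ and $|r|\le q$. Then $c_q<\infty$, and
$\|fg\|_{H^r}\le c_q\|f\|_{H^r}\|g\|_{H^q}$ for all $f\in H^r$ and $g\in H^q$.
\end{lemma}

The case $r=q$ is the algebra property of $H^q$ \cite[Lemma A.8]{Tao06}.
Multiplication by $g$ has the same norm on $H^{-q}$ by duality, and at most this norm
on the intermediate spaces by complex interpolation.

\begin{lemma}[J.-L. Lions; {\cite[Theorem 10.9]{Bre11}} and
{\cite[Chapter III, Lemma 1.2]{Tem77}}]\label{lem.lions}
Let $\mathcal V\subset H\subset\mathcal V'$ be a Gelfand triple of separable Hilbert
spaces. Let $b(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $\mathcal V$,
measurable in $t\in(0,T)$, such that
$b(t;w,w)\ge\alpha\|w\|_{\mathcal V}^2-\beta\|w\|_H^2$ for some $\alpha,\beta>0$.
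For $w^0\in H$ and $f\in L^2(0,T;\mathcal V')$, there is exactly one
$w\in L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$ with $w(0)=w^0$ and
$$
  \langle\pa_tw,\phi\rangle+b(t;w,\phi)=\langle f,\phi\rangle
  \quad\mbox{for all }\phi\in\mathcal V\mbox{ and a.e. }t.
$$
Moreover, $w\in C^0([0,T];H)$ and $\frac{d}{dt}\|w\|_H^2=2\langle\pa_tw,w\rangle$.
\end{lemma}
\end{appendix}


\end{document}
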